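\documentclass[11pt]{article}
\usepackage{enumerate,amsmath,amssymb,amsthm,mathrsfs}

\newcommand{\A}{\mathscr{A}}
\newcommand{\C}{\mathscr{C}}
\newcommand{\D}{\mathscr{D}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\F}{\mathscr{F}}
\newcommand{\J}{\mathscr{J}}
\newcommand{\K}{\mathscr{K}}
\newcommand{\R}{\mathscr{R}}
\newcommand{\Ss}{\mathscr{S}}
\newcommand{\V}{\mathscr{V}}
\newcommand{\Set}{\mathbf{Set}}
\newcommand{\Cat}{\mathbf{Cat}}
\newcommand{\SSet}{\mathbf{SSet}}
\newcommand{\two}{\mathbf{2}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\ct}{\pitchfork}
\newcommand{\bx}{\mathbin{\Box}}
\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\colim}{colim}

\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
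\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Generation theorems for enriched weakness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lack and Rosick\'y characterized the small-injectivity classes in a locally presentable enriched category, for three choices of the class $\E$ of ``surjections''. For every cofibrantly generated $\E$, we describe the $\lambda$-ary injectivity class \emph{generated} by an arbitrary class of objects or of morphisms. The description uses retracts of transfinite branching towers, and includes the finitary case. For countable finitary data the optimal height of the towers is $\omega_2$. If $\lambda$ is uncountable, one may instead use $\lambda$-pure subobjects of ordinary towers. We deduce a form of the Lack--Rosick\'y theorem which preserves the rank $\lambda$, holds for morphisms as well as objects, and applies over any combinatorial monoidal model category with cofibrant unit.
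\end{abstract}

Birkhoff's theorem has two forms. The first recognizes varieties as the classes of algebras closed under products, subalgebras, and quotients. The second says that the variety generated by an arbitrary class is obtained by applying these operations once each. This paper proves a theorem of the second kind for enriched injectivity.

The setting is that of Lack and Rosick\'y \cite{LR}. One fixes a class $\E$ of morphisms in the base $\V$, and calls an object $A$ of a $\V$-category $\K$ injective with respect to $f$ when $\K(f,A)$ is in $\E$. Their main result, Theorem-Schema~A, is the equivalence of three conditions on a full subcategory $\A$ of a locally presentable $\K$:
\begin{enumerate}[$(i)$]
\item $\A$ is a small-$\E$-injectivity class;
\item $\A$ is accessible and accessibly embedded, and is closed under the $\E$-stable limits, meaning those under which $\E$ is closed in $\V^\two$;
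\item $\A$ is $\E$-weakly reflective and accessibly embedded.
\end{enumerate}
They prove it when $\E$ consists of the isomorphisms, the pure epimorphisms, or the retract equivalences in $\Cat$, and they ask about the trivial fibrations of a monoidal model category.

This is a theorem of the first kind. It says nothing about a class which does not already have the closure properties, and it does not control the size of the morphisms in $(i)$. We start instead from any class $\Ss$ of morphisms, counting an object $A$ as the morphism $A\to1$, and from a regular cardinal $\lambda$. Let $\Hull_\lambda(\Ss)$ be the smallest class containing $\Ss$ which is defined by $\E$-injectivity with respect to maps between $\lambda$-presentable objects. The results are as follows.
\begin{enumerate}[(a)]
\item Theorem~\ref{thm:A} describes $\Hull_\lambda(\Ss)$ for every cofibrantly generated $\E$. It uses powers, products, and $\lambda$-filtered colimits, followed by retracts of \emph{branching towers}. The case $\lambda=\aleph_0$ is included, and the bound on the height of the towers is optimal for countable data.
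\item For uncountable $\lambda$, the same theorem allows us to use $\lambda$-pure subobjects of ordinary transfinite towers instead.
\item When $\E$ is the class of trivial fibrations of a combinatorial monoidal model category with cofibrant unit, we obtain a rank-preserving form of Theorem-Schema~A, for objects and for morphisms, with towers in place of $\E$-stable limits (Theorems~\ref{thm:B} and~\ref{thm:C}). It implies the three cases proved in \cite{LR}.
\end{enumerate}
No large cardinals are used. Examples show that towers cannot in general be replaced by $\E$-stable limits, that (b) fails for $\lambda=\aleph_0$, and that it is consistent with ZFC that the pure subobjects in (b) cannot be replaced by retracts.

For ordinary categories, rank-preserving recognition theorems are due to Rosick\'y, Ad\'amek and Borceux \cite{RAB} for injectivity, and to H\'ebert and Rosick\'y \cite{HR} for orthogonality with $\lambda$ uncountable. The exceptional behaviour of finitary orthogonality goes back to Volger \cite{Volger}; see also \cite{HAR}. In the enriched setting, Rosick\'y and Tendas \cite{RT} prove a rank-preserving theorem for certain left classes $\E$ of orthogonal factorization systems. Lack and Tendas \cite{LT} recover the $2$-categorical results of \cite{LR} from their theory of companions. Over a general monoidal model category, Bourke, Lack and Vok\v r\'inek \cite{BLV} construct weak reflections relative to the shrinkable morphisms, rather than the trivial fibrations. Our ordinary towers are the Postnikov towers of \cite{BHKKRS}, where it is pointed out that the dual of the small object argument is rarely available. Two partition arguments take its place here, adapted from Shelah \cite{Shelah} and Morley \cite{Morley}.

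Sections~\ref{sect:V}--\ref{sect:towers} contain the definitions. In Section~\ref{sect:results} we state the three theorems and deduce the second and third from the first, which is proved in Sections~\ref{sect:common}--\ref{sect:straight}. Section~\ref{sect:stable} makes the comparison with \cite{LR}, and the last two sections contain the remaining examples.

\section{The base category and the class $\E$}\label{sect:V}

Let $\V$ be a locally presentable symmetric monoidal closed category with unit $I$. Let $\K$ be a locally presentable $\V$-category, with underlying category $\K_0$, powers $M\ct A$, and copowers $M\cdot A$.

A commutative square from $f$ to $p$ is a morphism $f\to p$ of $\K_0^\two$. We say that $f$ \emph{lifts against} $p$ if every such square has a diagonal filler. A morphism will be called \emph{$\lambda$-presentable} if its domain and codomain are $\lambda$-presentable in $\K_0$. When $\K_0$ is locally $\lambda$-presentable, so is $\K_0^\two$, and these are its $\lambda$-presentable objects.

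Given $j:M\to N$ in $\V$, and $f:U\to V$ and $p:X\to Y$ in $\K$, there are canonical maps
\begin{align*}
j\bx f&:\ M\cdot V+_{M\cdot U}N\cdot U\longrightarrow N\cdot V,\\
\langle j,p\rangle&:\ N\ct X\longrightarrow (M\ct X)\times_{M\ct Y}(N\ct Y).
\end{align*}
The functor $j\bx-$ on $\K_0^\two$ is left adjoint to $\langle j,-\rangle$.

Throughout, $\E$ is \emph{cofibrantly generated}: it consists of the maps against which all members of a fixed set $\J$ lift. We call $\E$ \emph{monoidal} if $\J$ contains $0\to I$, and $j\bx j'$ lifts against $\E$ for all $j,j'\in\J$. The trivial fibrations of a combinatorial monoidal model category with cofibrant unit are of this form, as are the three classes treated in \cite{LR}.

\begin{definition}
A regular cardinal $\lambda$ is \emph{suitable} if $\K_0$ is locally $\lambda$-presentable and $M\ct-$ preserves $\lambda$-filtered colimits for each domain or codomain $M$ of a member of $\J$. It is \emph{ample} if, in addition, it is uncountable and greater than $|\J|$.
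\end{definition}

Right adjoints between locally presentable categories are accessible, so all sufficiently large regular cardinals are ample. If $\lambda$ is suitable and $j\in\J$, then $\langle j,-\rangle$ preserves $\lambda$-filtered colimits and $j\bx-$ preserves $\lambda$-presentable morphisms.

\begin{example}
Let $\V$ be the category of sets, of categories, of simplicial sets, or of chain complexes, with the usual countable set $\J$. If $\K$ is locally finitely presentable as a $\V$-category, then every regular cardinal is suitable, and every uncountable one is ample.
\end{example}

A morphism $m:A\to B$ is \emph{$\lambda$-pure} if, for every $\lambda$-presentable $g:C\to D$, a map $u:C\to A$ factorizes through $g$ whenever $mu$ does. Purity and accessibility will refer to underlying ordinary categories, and all classes are assumed closed under isomorphism. We use the basic theory of \cite{AR} freely, and in particular the following result.

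\begin{theorem}[{\cite[Theorem~4.8]{AR}}]\label{thm:AR}
For a full subcategory of an ordinary locally presentable category, the following are equivalent: it is a small-injectivity class; it is accessible, accessibly embedded, and closed under products; it is accessibly embedded and weakly reflective.
\end{theorem}

\section{Injectivity for morphisms}\label{sect:inj}

We say that $p:X\to Y$ is \emph{$\E$-injective with respect to} $f:U\to V$ if
$$\K(V,X)\longrightarrow\K(U,X)\times_{\K(U,Y)}\K(V,Y)$$
lies in $\E$. For $Y=1$ this is the definition of \cite{LR}. By adjointness it says that $j\bx f$ lifts against $p$ for all $j\in\J$, or equally that $f$ lifts against all the $\langle j,p\rangle$.

\begin{lemma}\label{lem:monoidal}
Let $\E$ be monoidal and let $p$ be $\E$-injective with respect to $f$. Then $f$ lifts against $p$. For each $j\in\J$, moreover, $p$ is $\E$-injective with respect to $j\bx f$, and $\langle j,p\rangle$ with respect to $f$.
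\end{lemma}

\begin{proof}
The first claim is the case of the generator $0\to I$. Each of the others says that $j'\bx j$ lifts against the displayed map for all $j'\in\J$.
\end{proof}

A \emph{$\lambda$-ary $\E$-injectivity class} is the class of all morphisms, or of all objects, which are $\E$-injective with respect to some set of $\lambda$-presentable morphisms. For a class $\Ss$ of morphisms, $\Hull_\lambda(\Ss)$ denotes the smallest such class of morphisms containing it. We also write
\begin{itemize}
\item $\langle\J,\Ss\rangle$ for the class of all $\langle j,s\rangle$ with $j\in\J$ and $s\in\Ss$;
\item $\Ss^\lambda$ for the class of $\lambda$-filtered colimits of products of members of $\Ss$, formed in $\K_0^\two$.
\end{itemize}
A map $f:U\to V$ lifts against $p$ just when $p$ is injective in $\K_0^\two$ with respect to $f\to1_V$. If $f$ is $\lambda$-presentable, the class of such $p$ is therefore closed under products, $\lambda$-filtered colimits, and $\lambda$-pure subobjects.

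A class $\R$ of morphisms is \emph{$\E$-weakly reflective} if every morphism $g$ factorizes as $r\ell$, where $r\in\R$ and every member of $\R$ is $\E$-injective with respect to $\ell$. For a class of objects we ask this only when $g$ has codomain $1$, which is again the definition of \cite{LR}.

\section{Towers}\label{sect:towers}

An \emph{$\Ss$-step} is a pullback of a product of members of $\Ss$.

\begin{definition}
A \emph{straight $\Ss$-tower} of height $\theta$ is an inverse chain $(Z_\alpha)_{\alpha\le\theta}$ in which each $Z_{\alpha+1}\to Z_\alpha$ is an $\Ss$-step, and $Z_\delta=\lim_{\alpha<\delta}Z_\alpha$ for each limit ordinal $\delta$. Its \emph{composite} is $Z_\theta\to Z_0$.
\end{definition}

By treating the factors of a product one at a time, we may refine a straight tower so that each step is a pullback of a single member of $\Ss$. A map which lifts against $\Ss$ lifts against the composite, by transfinite induction.

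A class $\R$ of morphisms is \emph{closed under towers} if it contains the composite of every straight $\langle\J,\R\rangle$-tower. For a class of objects we ask this only when $Z_0=1$.

Suppose now that $\K_0$ is locally $\lambda$-presentable, and fix $p:X\to Y$. Let $\C_p$ be the category of factorizations $X\to Z\to Y$ of $p$, each denoted by its middle object. This category is locally $\lambda$-presentable, with initial object $X$ and terminal object $Y$. Its connected limits and colimits are formed as in $\K_0$.

\begin{definition}
A \emph{$\lambda$-branching $\Ss$-tower} of height $\theta$ in $\C_p$ is a tree of objects of $\C_p$, built as follows.
\begin{itemize}
\item The only node at level $0$ is $Y$.
\item For each node $Z$ at a level below $\theta$, one chooses an $\Ss$-step $Z'\to Z$ in $\C_p$ and a presentation of $Z'$ as a $\lambda$-filtered colimit $\colim_i Z'_i$ in $\C_p$. The immediate successors of $Z$ are the $Z'_i$, with their maps to $Z$.
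\item At a limit level there is one node for each branch through the earlier levels, namely the limit of that branch.
\end{itemize}
The nodes at level $\theta$ are the \emph{leaves}.
\end{definition}

A straight tower in $\C_p$ is the special case in which all the presentations are trivial. Trees of covers of a similar kind occur in Esp\'indola's rule of transfinite transitivity \cite{Espindola}.

We say that $p$ is a \emph{retract} of $Z\in\C_p$ if there is a morphism $Z\to X$ in $\C_p$. More generally, $p$ is \emph{$\lambda$-pure in} $Z$ if a square $f\to p$, with $f$ a $\lambda$-presentable morphism, has a filler whenever its composite with $p\to(Z\to Y)$ has one.

In that case $p\to(Z\to Y)$ is $\lambda$-pure in $\K_0^\two$. Indeed, to extend a square $e\to p$ along a map $e\to e'$ of $\lambda$-presentable morphisms, apply the definition to the induced map $f$ between the domains of $e$ and $e'$. If $Y=1$, the definition says just that $X\to Z$ is $\lambda$-pure.

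\begin{proposition}\label{prop:sound}
Suppose that $p$ is $\lambda$-pure in every leaf of a $\lambda$-branching $\Ss$-tower. Then every $\lambda$-presentable $f:U\to V$ which lifts against $\Ss$ also lifts against $p$.
\end{proposition}

\begin{proof}
Given a square $f\to p$, we choose a branch $(Z_\alpha)$ and compatible maps $V\to Z_\alpha$ extending $U\to X\to Z_\alpha$. We start with the given map $V\to Y$. At a successor stage, first lift through the step $Z'\to Z_\alpha$. Since $U$ and $V$ are $\lambda$-presentable, this lifting factorizes under $U$ through some $Z'_i$, which we take as $Z_{\alpha+1}$. At a limit stage use the universal property. On reaching a leaf, purity gives the filler.
\end{proof}

\section{The three theorems}\label{sect:results}

\begin{main}\label{thm:A}
Let $\E$ be monoidal, $\lambda$ suitable, and $\Ss$ any class of morphisms of $\K$. The following conditions on a morphism $p$ are equivalent:
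\begin{enumerate}
\item[$(i)$] $p$ lies in $\Hull_\lambda(\Ss)$;
\item[$(ii)$] $p$ is a retract of every leaf of some $\lambda$-branching $\langle\J,\Ss\rangle^\lambda$-tower in $\C_p$.
\end{enumerate}
The tower can be taken to have height $\nu^{++}$, where $\nu$ is any infinite cardinal bounding the number of morphisms in a skeleton of the $\lambda$-presentable objects of $\C_p$. If $\lambda$ is uncountable, the conditions are also equivalent to
\begin{enumerate}
\item[$(iii)$] $p$ is $\lambda$-pure in the last term of some straight $\langle\J,\Ss\rangle^\lambda$-tower in $\C_p$;
\end{enumerate}
and if $\lambda$ is ample, to
\begin{enumerate}
\item[$(iv)$] $p$ is $\lambda$-pure in the last term of some straight $\langle\J,\Ss^\lambda\rangle$-tower in $\C_p$.
\end{enumerate}
If $\E$ is not assumed monoidal, all this remains true when $(ii)$--$(iv)$ are imposed on each $\langle j,p\rangle$, for $j\in\J$, in place of $p$.
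\end{main}

The proof begins in the next section. We first derive the recognition theorems.

\begin{main}\label{thm:B}
Let $\E$ be monoidal and $\lambda$ ample. For a class $\R$ of morphisms of $\K$, or of objects of $\K$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\R$ is a $\lambda$-ary $\E$-injectivity class;
\item $\R$ is closed under $\lambda$-filtered colimits, $\lambda$-pure subobjects, and towers;
\item $\R$ is closed under $\lambda$-filtered colimits and $\lambda$-pure subobjects, and is $\E$-weakly reflective.
\end{enumerate}
\end{main}

\begin{proof}
$(i)\Rightarrow(iii)$. Let $\F$ be the defining set, and $\R'$ the class of all morphisms $\E$-injective with respect to it. Then $\R'$ is defined by ordinary lifting with respect to the $\lambda$-presentable maps $j\bx f$, which gives the two closure properties. The small object argument factorizes any $g$ as $r\ell$, where $r\in\R'$ and $\ell$ lifts against $\R'$. By Lemma~\ref{lem:monoidal} we have $\langle\J,\R'\rangle\subseteq\R'$, so every member of $\R'$ is $\E$-injective with respect to $\ell$.

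$(iii)\Rightarrow(ii)$. Let $z$ be the composite of a straight $\langle\J,\R\rangle$-tower, and factorize it as $r\ell$. Since $\ell$ lifts against $\langle\J,\R\rangle$, it lifts against $z$. Thus $z$ is a retract, and so a $\lambda$-pure subobject, of $r$.

$(ii)\Rightarrow(i)$. Since $\J$ contains $0\to I$, a product of members of $\R$ is the composite of a tower of height one. Hence $\R^\lambda=\R$. By Theorem~\ref{thm:A}$(iv)$, every $p\in\Hull_\lambda(\R)$ is a $\lambda$-pure subobject of the composite of a straight $\langle\J,\R\rangle$-tower with the same codomain. So $p\in\R$, provided in the case of objects that this codomain is $1$.
\end{proof}

\begin{main}\label{thm:C}
Let $\E$ be monoidal. For a class $\R$ of morphisms of $\K$, or of objects of $\K$, the following are equivalent:
\begin{enumerate}[$(i)$]
\item $\R$ is defined by $\E$-injectivity with respect to a set of morphisms;
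\item $\R$ is accessible, accessibly embedded, and closed under towers;
\item $\R$ is accessibly embedded and $\E$-weakly reflective.
\end{enumerate}
\end{main}

\begin{proof}
Each condition makes $\R$ an ordinary small-injectivity class in $\K_0^\two$ or $\K_0$. For $(i)$ this was observed in Section~\ref{sect:inj}. For the others it follows from Theorem~\ref{thm:AR}: in $(ii)$ the class is closed under products, and in $(iii)$ the square $(\ell,1):g\to r$ is an ordinary weak reflection. In every case, therefore, $\R$ is accessible, and is closed under $\lambda$-filtered colimits and $\lambda$-pure subobjects for all sufficiently large $\lambda$. Now apply Theorem~\ref{thm:B}.
\end{proof}

\begin{example}
Take $\V=\Set$ and $\J=\{0\to1\}$. Theorem~\ref{thm:C} says that a class of morphisms in a locally presentable category is the right class of a cofibrantly generated weak factorization system if and only if it is accessible, accessibly embedded, and closed under pullback and under composites of continuous well-ordered inverse chains.
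\end{example}

\begin{remark}
Every morphism is $\lambda$-presentable for some ample $\lambda$. So the smallest $\E$-injectivity class containing $\Ss$, with no smallness required, is the intersection of the classes $\Hull_\lambda(\Ss)$ over all ample $\lambda$. Theorem~\ref{thm:A} therefore describes this class too.
\end{remark}

\section{The common part of the proofs}\label{sect:common}

Let $\F$ consist of the $\lambda$-presentable morphisms which lift against $\langle\J,\Ss\rangle$. Then $\Hull_\lambda(\Ss)$ consists of the morphisms $\E$-injective with respect to $\F$. We shall prove, without assuming $\E$ monoidal, that each of $(ii)$--$(iv)$ in Theorem~\ref{thm:A} is equivalent to
\begin{equation}\tag{$*$}
\text{every member of $\F$ lifts against $p$.}
\end{equation}
This suffices. In general, $(i)$ says that $(*)$ holds for each $\langle j,p\rangle$. If $\E$ is monoidal, then Lemma~\ref{lem:monoidal} shows that $\F$ is closed under each $j\bx-$, and that $(i)$ is equivalent to $(*)$ for $p$ itself.

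Each $f\in\F$ lifts against $\langle\J,\Ss\rangle^\lambda$. Likewise each $j\bx f$ lifts against $\Ss^\lambda$, so that $f$ lifts against $\langle\J,\Ss^\lambda\rangle$. By Proposition~\ref{prop:sound}, each of $(ii)$--$(iv)$ implies $(*)$. From now on we assume $(*)$ for $p:X\to Y$.

\begin{lemma}\label{lem:test}
For any class $\R$ of morphisms there are an endofunctor $R$ of $\K_0^\two$ preserving $\lambda$-filtered colimits and a natural transformation $\rho:1\to R$ with the following properties. The values of $R$ lie in $\R^\lambda$; and if $f$ is $\lambda$-presentable and the square $\rho_f$ has a filler, then $f$ lifts against $\R$.
\end{lemma}

\begin{proof}
Up to isomorphism there is only a set of $\lambda$-presentable morphisms. So there is a subset $\R_0\subseteq\R$ such that any of them which lifts against $\R_0$ lifts against $\R$. For $\lambda$-presentable $f$ put
$$Rf=\prod_{s\in\R_0}\ \prod_{f\to s}s,$$
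with the tautological square $\rho_f:f\to Rf$. This is functorial in $f$, and every square from $f$ to a member of $\R_0$ factorizes through $\rho_f$. Extend $R$ and $\rho$ to all of $\K_0^\two$ by $\lambda$-filtered colimits.
\end{proof}

For $(ii)$ and $(iii)$, let $\gamma:1\to G$ be the result of applying the lemma to $\langle\J,\Ss\rangle$. For $(iv)$, apply it to $\Ss$ and put
$$Gf=\prod_{j\in\J}\langle j,R(j\bx f)\rangle,$$
with $\gamma_f:f\to Gf$ given by the transposes of the squares $\rho_{j\bx f}$. In both cases $G$ preserves $\lambda$-filtered colimits; in the second this uses $|\J|<\lambda$. In both cases, a $\lambda$-presentable $f$ lies in $\F$ if $\gamma_f$ has a filler.

Let $Z\in\C_p$, with structure map $\ell:X\to Z$. Define $\varepsilon_Z:TZ\to Z$ to be the pullback of $G\ell$ along the codomain component of $\gamma_\ell$. The square $\gamma_\ell$ induces a map $X\to TZ$. We obtain an endofunctor $T$ of $\C_p$ preserving $\lambda$-filtered colimits, and a natural transformation $\varepsilon:T\to1$ whose components are steps of the required kind.

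Call $Z$ a \emph{coalgebra} if $\varepsilon_Z$ has a section in $\C_p$. Equivalently, $\gamma_\ell$ has a filler.

\begin{lemma}\label{lem:pushout}
An object $Z$ of $\C_p$ is $\lambda$-presentable if and only if $X\to Z$ is a pushout of a $\lambda$-presentable morphism.
\end{lemma}

\begin{proof}
Since $\C_p$ is a slice of $X/\K_0$, we may work in the latter. The pushouts $X+_UV$ in question are $\lambda$-presentable there, and every object is a $\lambda$-filtered colimit of them. It remains to see that they are closed under retracts. A retract of $X+_UV$ is the coequalizer of an idempotent and the identity. The restrictions of these two maps to $V$ factorize through $X'+_UV$, for some $U\to X'\to X$ with $X'$ a $\lambda$-presentable object. If $V'$ is the coequalizer of the resulting pair, then the retract is $X+_{X'}V'$.
\end{proof}

\begin{proposition}\label{prop:descent}
If $C$ is a $\lambda$-presentable coalgebra, then $p$ is a retract of $C$.
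\end{proposition}

\begin{proof}
Write $\ell:X\to C$ as a pushout of a $\lambda$-presentable $\ell_0:X_0\to C_0$. Write $X$ as a $\lambda$-filtered colimit of $\lambda$-presentable objects $X_i$ under $X_0$, and let $\ell_i$ be the pushout of $\ell_0$ along $X_0\to X_i$. Then $\ell=\colim\ell_i$ and $G\ell=\colim G\ell_i$.

The square $\ell_0\to\ell\to G\ell$ has a filler. As $\ell_0$ is $\lambda$-presentable, so does $\ell_0\to\ell_i\to G\ell_i$ for some $i$. Since $\ell_0\to\ell_i$ is a pushout square, $\gamma_{\ell_i}$ has a filler, and so $\ell_i\in\F$. By $(*)$, its pushout $\ell$ lifts against $p$. This gives a morphism $C\to X$ in $\C_p$.
\end{proof}

It remains to find $\lambda$-presentable coalgebras. Fix a skeleton of the $\lambda$-presentable objects of $\C_p$.

\section{Case 1: branching towers}\label{sect:branching}

Form the $\lambda$-branching tower of height $\kappa=\nu^{++}$ in which the step at a node $Z$ is $\varepsilon_Z$, and $TZ$ is presented as a $\lambda$-filtered colimit of objects of the skeleton. Condition $(ii)$ follows from Proposition~\ref{prop:descent} and the next result. Its proof adapts Shelah's argument for additive colourings \cite{Shelah}.

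\begin{proposition}
Every leaf has a morphism to a $\lambda$-presentable coalgebra.
\end{proposition}

\begin{proof}
Let $(Z_\alpha)_{\alpha\le\kappa}$ be a branch, with projections $\pi_{\alpha\beta}:Z_\beta\to Z_\alpha$. For $\alpha<\beta$, the map $\pi_{\alpha\beta}$ factorizes through $\varepsilon_{Z_\alpha}$. The nodes at successor levels lie in the skeleton, so $Z_\alpha$ is one and the same $\lambda$-presentable object $V$ for all $\alpha$ in an unbounded set $H\subseteq\kappa$.

For $\alpha,\beta\in H$, write $\alpha\sim\beta$ if $\pi_{\alpha\xi}=\pi_{\beta\xi}$ for some $\xi\in H$ above both. The equation then holds for all larger $\xi$, so this is an equivalence relation. It has at most $\nu$ classes. Indeed, $\nu^+$ pairwise inequivalent elements would lie below some $\xi\in H$, and would give $\nu^+$ distinct endomorphisms of $V$. Hence some class is unbounded.

In this class choose an increasing sequence of length $\nu^+$, each term being large enough to witness the equivalence of all earlier terms. For terms $\alpha<\xi$, the map $e_\xi=\pi_{\alpha\xi}$ then depends only on $\xi$. There are terms $\alpha<\beta<\xi$ with $e_\beta=e_\xi$, and this common value $e$ satisfies
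$$e=\pi_{\alpha\xi}=\pi_{\alpha\beta}\pi_{\beta\xi}=ee.$$
Split $e$ as $ir$, with $r:V\to C$ and $ri=1$, and write $e=\varepsilon_Ve'$. Then
$$\varepsilon_C\circ Tr\circ e'i=r\varepsilon_Ve'i=rei=1.$$
So $C$ is a $\lambda$-presentable coalgebra, and $r\pi_{\alpha\kappa}:Z_\kappa\to C$ is the required morphism.
\end{proof}

\section{Case 2: straight towers}\label{sect:straight}

Now let $\lambda$ be uncountable, and form the straight tower with $Z_0=Y$ and $Z_{\alpha+1}=TZ_\alpha$, continued through all ordinals. Its terms need not be $\lambda$-presentable, so the previous argument does not apply. We follow instead Morley's method for extracting indiscernibles \cite{Morley}. It rests on the Erd\H os--Rado theorem \cite{ER}: for infinite $\mu$, any colouring of the $(n+1)$-element subsets of $\beth_n(\mu)^+$ with $\mu$ colours has a homogeneous set of cardinality $\mu^+$.

\begin{proposition}\label{prop:morley}
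If a $\lambda$-presentable object $W$ of $\C_p$ has a morphism to every $Z_\theta$, then it has a morphism to a $\lambda$-presentable coalgebra.
\end{proposition}

\begin{proof}
We may suppose that $W$ lies in the skeleton. Write $\pi$ for any projection of the tower.

\emph{Step 1: approximating the tower.} Fix $\theta$ and $w:W\to Z_\theta$. For finite $a\subseteq\theta$ let $m(a)=\min(a\cup\{\theta\})$, and for $\alpha<m(a)$ write $\alpha a$ for $\{\alpha\}\cup a$. We construct
\begin{itemize}
\item objects $W_a$ of the skeleton, with functorial maps $i_{a,b}:W_a\to W_b$ for $a\subseteq b$;
\item maps $z_a:W_a\to Z_{m(a)}$;
\item maps $c_{\alpha,a}:W_a\to TW_{\alpha a}$ for $\alpha<m(a)$.
\end{itemize}
We require $W_\emptyset=W$ and $z_\emptyset=w$, and the following equations whenever they make sense:
\begin{align}
z_b\,i_{a,b}&=\pi z_a, & Tz_{\alpha a}\circ c_{\alpha,a}&=\pi z_a,\label{eq:over}\\
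\varepsilon\,c_{\alpha,a}&=i_{a,\alpha a}, & c_{\alpha,b}\,i_{a,b}&=Ti_{\alpha a,\alpha b}\circ c_{\alpha,a}.\label{eq:coalg}
\end{align}
The second equation of \eqref{eq:over} is between maps into $TZ_\alpha=Z_{\alpha+1}$.

We use induction on cardinality. Let $d=\alpha b$, and suppose the data given for all proper subsets of $d$. Write $Z_\alpha$ as a $\lambda$-filtered colimit of objects $V$ of the skeleton, so that $Z_{\alpha+1}$ is the colimit of the $TV$. For some $V$, the finitely many maps $\pi z_a:W_a\to Z_\alpha$ with $a\subsetneq d$ lift to maps $i_{a,d}:W_a\to V$, and $\pi z_b:W_b\to Z_{\alpha+1}$ lifts to a map $c_{\alpha,b}:W_b\to TV$. This ensures \eqref{eq:over}.

There are finitely many new instances of functoriality and of \eqref{eq:coalg}. If such an equation has domain $W_a$, then by \eqref{eq:over} both sides become $\pi z_a$ on composition with $V\to Z_\alpha$ or $TV\to Z_{\alpha+1}$. All of them therefore hold after passing to a later $V$. We take this as $W_d$, with $z_d$ its colimit injection.

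\emph{Step 2: making the approximations homogeneous.} The \emph{type} of an $n$-element set $d$ is the family of all $W_a$, $i_{a,b}$, and $c_{\alpha,a}$ indexed within $d$, transported along the order isomorphism $d\cong\{1,\dots,n\}$. It does not record the maps $z_a$. Thus the possible types form a set, independent of $\theta$.

We claim that there are types $t_0,t_1,\dots$ with the following property. For every $n$ and every cardinal $\mu$, some system as in Step~1 has a set of at least $\mu$ ordinals whose $k$-element subsets have type $t_k$ for all $k\le n$.

For $n=0$ this is the hypothesis on $W$. Suppose $t_0,\dots,t_n$ chosen. For each sufficiently large $\mu$, take such a set of cardinality $\beth_n(\mu)^+$. By the Erd\H os--Rado theorem, it has a subset of cardinality $\mu^+$ all of whose $(n+1)$-element subsets have the same type. Some one type occurs in this way for arbitrarily large $\mu$, and we take it as $t_{n+1}$. This proves the claim.

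\emph{Step 3: the coalgebra.} The restriction of $t_n$ to any $k$-element subset is $t_k$. The types therefore define a functor $n\mapsto W_n$ on the countable category of finite ordinals and strictly increasing maps, with $W_0=W$. The map $c_{1,\{2,\dots,n+1\}}$ recorded in $t_{n+1}$ is a map $c_n:W_n\to TW_{n+1}$. By \eqref{eq:coalg},
$$\varepsilon\,c_n=W_\sigma\qquad\text{and}\qquad c_nW_\varphi=TW_{1+\varphi}\circ c_k$$
for all $\varphi:k\to n$. Here $\sigma:n\to n+1$ omits the least element, and $1+\varphi$ is $\varphi$ with a new least element adjoined.

Let $C$ be the colimit of this functor, with injections $\iota_n$. It is $\lambda$-presentable because $\lambda$ is uncountable. By the second equation, the maps $T\iota_{n+1}\circ c_n$ form a cocone, and so induce $c:C\to TC$. By the first, $\varepsilon_Cc\,\iota_n=\iota_{n+1}W_\sigma=\iota_n$ for all $n$. Thus $C$ is a coalgebra, and $\iota_0:W\to C$ is the required morphism.
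\end{proof}

Since the skeleton is small, there is a $\theta$ such that every $\lambda$-presentable object with a morphism to $Z_\theta$ has one to every $Z_\alpha$. We show that $p$ is $\lambda$-pure in $Z_\theta$.

Let $f:U\to V$ be $\lambda$-presentable, and suppose that a square $f\to p$ has a filler $V\to Z_\theta$. Then $X+_UV$ is a $\lambda$-presentable object of $\C_p$ with a morphism to $Z_\theta$. Propositions~\ref{prop:morley} and~\ref{prop:descent} give a morphism $X+_UV\to X$ in $\C_p$, which is a filler for the original square. This proves $(iii)$ and $(iv)$, and completes the proof of Theorem~\ref{thm:A}.

\section{Towers and $\E$-stable limits}\label{sect:stable}

By \cite[Sections~2 and~6]{LR}, a small-$\E$-injectivity class of objects is closed under $\E$-stable limits and is accessible in the enriched sense. The three cases of Theorem-Schema~A proved there consequently follow from Theorem~\ref{thm:C} and the next proposition.

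\begin{proposition}
A class $\A$ of objects is closed under towers in each of the following cases:
\begin{enumerate}[(a)]
\item $\E$ is the isomorphisms, and $\A$ is closed under limits;
\item $\V$ is locally finitely presentable as a closed category, $\E$ is the pure epimorphisms, and $\A$ is closed under products and finite powers;
\item $\V=\Cat$, $\E$ is the retract equivalences, and $\A$ is closed under flexible limits.
\end{enumerate}
\end{proposition}

\begin{proof}
Case (a) is clear. In (b) we take $\J$ to consist of the maps $0\to M$ with $M$ finitely presentable. The last term of a tower over $1$ is then a product of finite powers of objects of $\A$.

In (c) we take $\J$ to consist of $0\to1$, the inclusion $1+1\to\two$, and the map identifying a parallel pair of arrows. After refining the tower, each step is the projection from a product with an object of $\A$, from an inserter, or from an equifier. These are flexible limits, as are pseudolimits and splittings of idempotents; see \cite[Section~9]{LR}. It is therefore enough to show that, for a limit ordinal $\delta$, the comparison $k:Z_\delta\to P$ into the pseudolimit of $(Z_\alpha)_{\alpha<\delta}$ has a retraction.

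Let $q_\alpha:P\to Z_\alpha$ be the universal pseudocone. We construct a strict cone $r_\alpha:P\to Z_\alpha$ and an invertible modification $r_\alpha\cong q_\alpha$ whose restriction along $k$ is the identity. At a successor stage, lift $r_\alpha\cong q_\alpha\cong\pi q_{\alpha+1}$ to an isomorphism $r_{\alpha+1}\cong q_{\alpha+1}$. For an inserter or equifier there is a unique lifting, and for a product we use the identity on the new factor. Either way its restriction along $k$ is an identity. At a limit stage use the $2$-dimensional universal property. The cone induces the required retraction.
\end{proof}

For general $\E$ there is no such implication. The next construction is modelled on ``almost'' surjectivity, as in Roos's abelian category with exact products and no nonzero projectives \cite{Roos}.

Call a small category $\D$ \emph{strict} if its non-identity arrows are closed under composition and none of them is idempotent. Call $p:X\to Y$ in $[\D,\Set]$ an \emph{almost surjection} if, for every non-identity $u:d\to d'$, the image of $Yu$ is contained in that of $p_{d'}$. Almost surjections are closed under products, filtered colimits, and pullbacks.

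\begin{lemma}\label{lem:almost}
If $\D$ is strict, every non-empty $L:\D\to\Set$ is the codomain of an almost surjection $L'\to L$ which has no section.
\end{lemma}

\begin{proof}
Let $L'$ be the coproduct of a copy of $\D(d',-)$ for each non-identity $u:d\to d'$ and each $x\in Ld$. Map this copy to $L$ by $g\mapsto gux$. The result is an almost surjection.

Suppose that $\sigma$ is a section, and let $z$ be an element of $L$. Then $\sigma z$ is an element $g$ of the copy indexed by some $(u,x)$, and $z=gux$. By naturality, $\sigma x$ lies in the same copy; say $\sigma x=h:d'\to d$. Then $x=hux$, and applying $\sigma$ gives $h=huh$. So $hu$ is a non-identity idempotent, a contradiction.
\end{proof}

\begin{example}
Let $\V=\SSet$, with $\E$ the trivial fibrations, and let $\K=[\QQ,\SSet]$, where $\QQ$ is the ordered set of rationals. Let $\A$ consist of those $A$ such that, whenever $s<t$, every composite $\partial\Delta^n\to A_s\to A_t$ extends to $\Delta^n$. This is an ordinary finitary injectivity class, and so is accessible and accessibly embedded.

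It is also closed under $\E$-stable limits. For $A\in\A$, the object $A_{<t}=\colim_{s<t}A_s$ is a contractible Kan complex. Given a diagram $S$ in $\A$ and an $\E$-stable weight $H$, the map $\{H,S_s\}\to\{H,S_t\}$ factorizes through $\{H,S_{<t}\}$, which is again a contractible Kan complex.

Suppose that the initial object had an $\E$-weak reflection $B$ in $\A$. Let $L:\QQ\to\Set$ be its functor of vertices, which is non-empty, and take $L'\to L$ as in Lemma~\ref{lem:almost}. Let $A_t$ be the $1$-coskeletal simplicial set with vertices $L_t\times\{0,1\}$ and the following edges from $(x,i)$ to $(y,k)$: a single edge if $i=k$, and otherwise one for each element of $L'_t$ over $x$. Then $A\in\A$.

There are two maps $B\to A$, given on vertices by $x\mapsto(x,0)$ and $x\mapsto(x,1)$. Since $\K(B,A)\to1$ lies in $\E$, they are joined by an edge. This edge determines a section of $L'\to L$, which is impossible. Thus $\A$ is not $\E$-weakly reflective, and Theorem-Schema~A as formulated in \cite{LR} fails for simplicial sets.
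\end{example}

\section{Examples in the finitary case}\label{sect:finitary}

\subsection{The height $\omega_2$ is needed}

When $\nu=\aleph_0$, Theorem~\ref{thm:A} provides a branching tower of height $\omega_2$. No smaller height suffices, even for $\V=\Set$ and $\J=\{0\to1\}$.

\begin{proposition}
There are a countable category $\D$ and a class $\Ss=\Ss^{\aleph_0}$ of morphisms of $[\D,\Set]$ with the following properties. The map $0\to1$ lies in $\Hull_{\aleph_0}(\Ss)$, but every $\aleph_0$-branching $\Ss$-tower over $1$ of height less than $\omega_2$ has a non-empty leaf.
\end{proposition}

\begin{proof}
Let $M$ be the set of computable injections $\NN\to\NN$ whose image is computable and has infinite complement. It is a countable semigroup with no idempotents.

We first construct $g_{\alpha\beta}\in M$, for $\alpha<\beta<\omega_1$, with $g_{\beta\xi}g_{\alpha\beta}=g_{\alpha\xi}$. At a successor stage choose $g_{\beta,\beta+1}$ arbitrarily and compose. At a limit $\delta$, choose a cofinal sequence $\alpha_0<\alpha_1<\cdots$. Choose also computable sets $A_0\subset A_1\subset\cdots$ with $A_0$ and all successive differences infinite. Let $g_{\alpha_0\delta}$ enumerate $A_0$. On the image of $g_{\alpha_n\alpha_{n+1}}$, the map $g_{\alpha_{n+1}\delta}$ is prescribed by the required equation; on the complement, let it be the increasing bijection onto $A_{n+1}\setminus A_n$. Each of these maps lies in $M$, and together they determine all the $g_{\alpha\delta}$.

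Now let $u:x\to y$ be a non-identity arrow in a countable strict category. Adjoin an object $*$, arrows $a:x\to*$ and $b:*\to y$, and a copy of $M$ as endomorphisms of $*$, subject to
$$ba=u,\qquad ma=a,\qquad bm=b\qquad(m\in M).$$
The old category is a full subcategory of the new one. Apart from $1_*$ and the elements of $M$, the new arrows have the forms $ag$, $gb$, and $agb$, each for a unique old arrow $g$. If $agb$ were idempotent we would have $gug=g$, making $gu$ idempotent. So the new category is strict.

Start with $\two$ and repeat this construction $\omega$ times, in such a way that every non-identity arrow is eventually treated. The union is a countable strict category $\D$. Using $a$, the $g_{\alpha\beta}$, and $b$, each non-identity arrow of $\D$ is the composite of a chain indexed by $\omega_1+1$. Here a chain is a functor with non-identity transitions, and no continuity is required. By restriction, the same is true with $2$ or $\omega$ in place of $\omega_1$.

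Every ordinal $\theta$ with $1<\theta<\omega_2$ is a sum, indexed by $2$, $\omega$, or $\omega_1$, of smaller nonzero ordinals. By induction, refining the successive arrows of a chain, each non-identity arrow is the composite of a chain $(d_\alpha)_{\alpha\le\theta}$.

Let $\Ss$ be the class of almost surjections. If $f:U\to V$ lifts against $\Ss$ and there is a square from $f$ to $0\to1$, then $U$ is empty, and so is $V$ by Lemma~\ref{lem:almost}. Hence $0\to1$ lies in $\Hull_{\aleph_0}(\Ss)$.

Given a branching tower of height $\theta<\omega_2$, we choose a branch and compatible elements $z_\alpha\in Z_\alpha(d_\alpha)$. At a successor stage, push $z_\alpha$ forward to $d_{\alpha+1}$, lift it through the step, and represent the result in a term of the filtered colimit. At a limit stage $\delta$, push all the earlier elements forward to $d_\delta$. The resulting leaf is non-empty.
\end{proof}

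\subsection{Branching is needed}

The following example, in the spirit of Volger's \cite{Volger}, shows that straight towers do not suffice when $\lambda=\aleph_0$.

\begin{example}
Let $\V$ be $\Cat$ with the retract equivalences, or $\SSet$ with the trivial fibrations. Let $\K$ be the $\V$-category of sequences $A_0\leftarrow A_1\leftarrow\cdots$ in $\V$. Let $\A$ consist of the sequences with non-empty terms and constant transition maps. It is an ordinary finitary injectivity class, so is closed under filtered colimits and pure subobjects.

Equivalently, $A\in\A$ when the two maps $A_{n+1}\times A_{n+1}\to A_n$ agree for every $n$, and $\lim A_n\cong1$. So $\A$ is closed under all weighted limits. In particular, any object satisfying $(iii)$ or $(iv)$ of Theorem~\ref{thm:A}, with $\Ss=\A$ and $\lambda=\aleph_0$, lies in $\A$.

Nevertheless the empty sequence $0$ lies in $\Hull_{\aleph_0}(\A)$. Let $f:U\to V$ be finitely presentable, and suppose all objects of $\A$ are $\E$-injective with respect to it. The map $\K(f,0)$ is invertible unless $U$ is empty and $V$ is not. In that case there is a largest $n$ with $V_n$ non-empty. Take $A_n=1+1$, and $A_m=1$ for $m\ne n$. Then $A\in\A$, but $\K(V,A)\cong V_n\ct(1+1)$ is disconnected, contradicting $\K(f,A)\in\E$.
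\end{example}

\section{Pure subobjects and retracts}\label{sect:technical}

One would like to omit purity from Theorem~\ref{thm:B}, and accessibility from Theorem~\ref{thm:C}. Accessibility can indeed be omitted under Vop\v enka's principle, which implies that an accessibly embedded subcategory closed under products is accessible \cite{AR93}. We show here that neither omission can be justified in ZFC.

We assume the following principle.
\begin{quote}
(D) For every uncountable regular $\kappa$ there is a set $E\subseteq\kappa$ of ordinals of cofinality $\omega$ such that $\diamondsuit_E$ holds, and $E\cap\beta$ is non-stationary in $\beta$ for every $\beta<\kappa$ of uncountable cofinality.
\end{quote}
By results of Jensen, this holds if $V=L$ and there is no weakly compact cardinal \cite[Chapter~VI]{EM}, so it is consistent with ZFC. We use $\diamondsuit_E$ in the following form: there are functions $h_\delta:\delta\to\ZZ$, for $\delta\in E$, such that every function $\kappa\to\ZZ$ restricts to one of them. The next proof uses the ladder system technique described in \cite{EM}.

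\begin{lemma}\label{lem:slender}
Assume \textup{(D)}. Let $\kappa$ be an infinite regular cardinal, and $(G_\alpha)_{\alpha\le\kappa}$ a continuous inverse chain of surjections of abelian groups. Then every homomorphism $\varphi:G_\kappa\to\ZZ$ factorizes through some $G_\alpha$ with $\alpha<\kappa$.
\end{lemma}

\begin{proof}
Let $K_\alpha$ be the kernel of the surjection $G_\kappa\to G_\alpha$, and suppose that $\varphi(K_\alpha)\ne0$ for all $\alpha<\kappa$.

If $\kappa=\omega$, choose $x_n\in K_n$ with $\varphi(x_n)\ne0$. Then $(a_n)\mapsto\varphi(\sum a_nx_n)$ is a homomorphism $\ZZ^\omega\to\ZZ$ which kills no unit vector. This contradicts Specker's theorem that such a homomorphism kills all but finitely many of them \cite[Chapter~III]{EM}.

Let $\kappa$ be uncountable. The subgroups $\varphi(K_\alpha)$ are constant from some $\alpha_0$ onwards. Replace the chain by $(K_{\alpha_0}/K_{\alpha_0+\alpha})_{\alpha\le\kappa}$ and rescale $\varphi$. We may thus suppose that $G_0=0$, and choose $x_\alpha\in K_\alpha$ with $\varphi(x_\alpha)=1$.

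For each $\delta\in E$ choose a \emph{ladder}, meaning a cofinal sequence $\delta_0<\delta_1<\cdots$ in $\delta$. For $\beta'<\beta<\kappa$, the ladders on $E\cap(\beta',\beta]$ have pairwise disjoint tails above $\beta'$. This follows by induction on $\beta$, the successor case being trivial. For a limit $\beta$, cut the interval along a closed unbounded set whose limit points avoid $E$, and treat the pieces separately. If $\beta\in E$, its ladder meets each of the others in a finite set, which we remove by shortening their tails.

We shall find $b_\alpha,z_{\delta,n}\in G_\kappa$ such that, for all $\delta\in E$ and $n<\omega$,
\begin{equation}\label{eq:ladder}
z_{\delta,n}=3z_{\delta,n+1}+b_{\delta_n}+\bigl(1-h_\delta(\delta_n)\bigr)x_{\delta_n}.
\end{equation}
To do so, we construct compatible solutions in the groups $G_\beta$, with $b_\alpha=0$ for $\alpha\ge\beta$ and $z_{\delta,n}=0$ for $\delta_n\ge\beta$. The equations with $\delta_n\ge\beta$ then hold automatically. We start from zero, and take limits at limit stages.

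To pass from $\beta$ to $\beta+1$, choose disjoint tails for the ladders with $\delta\le\beta$, and proceed in four stages.
\begin{enumerate}[(1)]
\item Set to zero the variables which are required to be zero.
\item Lift arbitrarily each $z_{\delta,n}$ for which $\delta_n$ is in the chosen tail of $\delta$, and each $b_\alpha$ for which $\alpha\le\beta$ is in no chosen tail.
\item For $\delta_n$ in the chosen tail of $\delta$, define $b_{\delta_n}$ by \eqref{eq:ladder}. This is unambiguous since the tails are disjoint.
\item For each $\delta\in E$, only finitely many $z_{\delta,n}$ remain. Define these by \eqref{eq:ladder}, using downward recursion on $n$.
\end{enumerate}
The result is a solution. It lifts the previous one, since that satisfied the same equations.

Now choose $\delta\in E$ with $h_\delta(\alpha)=\varphi(b_\alpha)$ for all $\alpha<\delta$. The integers $a_n=\varphi(z_{\delta,n})$ satisfy $a_n=3a_{n+1}+1$, and so $2a_n+1=3(2a_{n+1}+1)$. The odd integer $2a_0+1$ is then divisible by every power of $3$, which is impossible.
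\end{proof}

\begin{theorem}
Assume \textup{(D)}. Let $\V=\Set$ and $\J=\{0\to1\}$, and let $\R$ be the class of surjections of abelian groups whose kernel $B$ satisfies $\Hom(B,\ZZ)=0$. Then $\R$ is closed under filtered colimits, retracts, and towers. The map $\ZZ\to0$ lies in every $\Hull_\lambda(\R)$, but not in $\R$.
\end{theorem}

\begin{proof}
Closure under filtered colimits, retracts, pullbacks, and composition is immediate. For towers, refine so that each step is in $\R$, and use induction on the height. The composite is surjective. At a limit ordinal, pass to kernels and restrict to a closed unbounded set of regular order type. By Lemma~\ref{lem:slender}, a homomorphism from the last kernel to $\ZZ$ factorizes through an earlier kernel, and so is zero.

Suppose that $f$ lifts against $\R$. It lifts against $B\to0$ for every divisible $B$, and so is injective. If $Q$ is its cokernel, the pushout $0\to Q$ of $f$ lifts against every surjection with torsion kernel. Thus $\operatorname{Ext}(Q,B)=0$ for all torsion groups $B$, and by Griffith's theorem \cite{Griffith} this implies that $Q$ is free. Hence $f$ is a split monomorphism, and lifts against $\ZZ\to0$.
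\end{proof}

By Theorem~\ref{thm:C}, this class $\R$ is not accessible. It also shows that, under (D), ``$\lambda$-pure in'' cannot be replaced by ``a retract of'' in conditions $(iii)$ and $(iv)$ of Theorem~\ref{thm:A}.

\begin{remark}
We have not determined the least possible height of the straight towers in Theorem~\ref{thm:A}, nor whether $\nu^{++}$ is optimal for uncountable $\nu$. We also leave open whether the restriction $|\J|<\lambda$ is needed in Theorem~\ref{thm:B} for classes of objects.
\end{remark}

\end{document}
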